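\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{algorithm}{Algorithm}}

\newenvironment{steps}[1]
{\begin{list}{{#1}\arabic{enumi}.}{\usecounter{enumi}\itemsep=0.3ex\topsep=0ex}}
{\end{list}\smallskip}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\newcommand{\mlp}{\ensuremath{\mathsf{MLP}}\xspace}
\newcommand{\kmlp}{\ensuremath{k\text{-}\mathsf{MLP}}\xspace}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\bnslb}{\mathsf{BNSLB}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\gm}{\gamma}
\newcommand{\ld}{\lambda}
\newcommand{\hg}{\hat{g}}

\title{Greedy Approximation Algorithms for\\ Multi-Vehicle Minimum Latency Problems}
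\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\em $k$-vehicle minimum latency problem}, $k$ vehicles leave their depots to visit
a set of clients, and the sum of the visiting times is to be minimized. Post and Swamy
proved approximation guarantees of $8.497$ for multiple depots and $7.183$ for a single
depot. We give short proofs of both theorems, relative to the same lower bounds, using
deterministic greedy algorithms that solve no linear program.

For a single depot, each batch of tours is chosen to minimize a {\em product} of two linear
terms. The AM--GM inequality reduces this choice to a prize-collecting problem, and the
resulting bounds telescope. This replaces the Lagrangian binary search, the bipoint trees
and the concatenation graph of earlier proofs, and the argument uses no outside result.
For multiple depots, a reweighting loop replaces the ellipsoid method and the rounding of a
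configuration LP. Its one outside ingredient is an orienteering subroutine that the
original proof also uses.
\end{abstract}

\section{Introduction}\label{intro}
Minimum latency problems are routing problems in which a solution is judged by how long the
clients wait. An instance of {\em multi-depot \kmlp} consists of a complete graph $G=(V,E)$
on $n$ nodes, metric edge costs $\{c_e\}$, and depots $r_1,\ldots,r_k\in V$, which may
coincide. The other nodes are {\em clients}. We must choose a path from each $r_i$ so that
every client is visited. The {\em latency} of a client is its distance from the depot along
the path that serves it, and the objective is the sum of the latencies. The case
$r_1=\cdots=r_k=r$ is {\em single-depot \kmlp}, and the case $k=1$ is \mlp.

The best guarantees that we know of are those of Post and Swamy~\cite{PS}. For multiple
depots, they compute a solution of cost at most $(8.4965+\varepsilon)\OPT_\Pc$, where
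$\OPT_\Pc$ is the value of a configuration LP (Theorem 5.1 in~\cite{PS}). For a single
depot, they compute one of cost at most $2\mu^*\cdot\bnslb$, where $\bnslb$ is their
bottleneck-stroll lower bound and $\mu^*<3.5912$ solves $\mu\ln\mu=\mu+1$ (Theorem 6.6
in~\cite{PS}).

\paragraph{Our results and techniques.}
We give simpler proofs of these two theorems. We obtain cost at most $8.4965\cdot\OPT_\Pc$
for multiple depots (Theorem~\ref{multithm}), and at most $2\mu^*\cdot\bnslb$ for a single
depot (Theorem~\ref{singlethm}). For $k=1$ the second proof gives the ratio
$\mu^*+\varepsilon$. We do not revisit the bidirected LP, the stronger configuration LP, or
the extensions studied in~\cite{PS}.

Both algorithms work in {\em rounds} with geometrically growing time budgets. In a round,
every vehicle makes one closed walk. If the walks have length at most $\ell$ and reduce the
number of unserved clients from $u$ to $u'$, then the round adds at most $\ell(u+u')/2$ to
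the total latency.

The main new idea concerns a single depot (Section~\ref{single}). Prize-collecting
algorithms control linear expressions $\ell+\ld u'$, whereas the cost of a round is
bilinear. Earlier proofs bridge this gap globally. They search over $\ld$, interpolate
between pairs of trees, and show that a shortest path in an auxiliary graph never needs the
interpolated points. We bridge it within each round. Suppose that every client left unserved
is charged in advance an amount $B/2$ for its wait in the next round. Up to a term that we
cannot influence, the round then costs
\[
\tfrac12(\ell+B)(u+u').
\]
By the AM--GM inequality, one prize-collecting call with a suitable $\ld$ bounds this
product, and only $u+1$ values of $\ld$ need to be tried. The advance charges cancel when we
sum over the rounds.

For multiple depots (Section~\ref{multi}), the vehicles take turns proposing heavy trees,
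and a client loses a little weight whenever a proposal contains it. Each vehicle then adopts
one of its proposals. The configuration LP appears only as a lower bound.

\paragraph{Related work.}
Concatenating tours of geometrically growing length goes back to Blum et al.~\cite{Blum}.
Goemans and Kleinberg~\cite{GK} introduced the concatenation graph and the constant $\mu^*$.
Our Lemmas~\ref{concat} and~\ref{offset} are their random-direction and random-offset
arguments in deterministic form. Archer, Levin and Williamson~\cite{ALW} showed that
interpolated prize-collecting trees suffice, and Chaudhuri et al.~\cite{CGRT} obtained the
ratio $\mu^*$ for \mlp. This machinery remains in use; see, e.g.,~\cite{GHK}. Constant
factors for several vehicles were first given in~\cite{FHR} (one depot) and~\cite{CK}
(several depots), and the LPs of~\cite{PS} build on those of~\cite{CS}.

The simplest earlier route to $7.183$ that we know is due to Dezfuli et al.~\cite{DFPS}.
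They replace the arborescence-packing step of~\cite{PS} by a combinatorial algorithm for
prize-collecting trees, and keep the remainder of the proof. We replace that remainder. We
still need their algorithm, and Section~\ref{trees} presents a condensed version with a full
proof.

Minimizing a product of two linear functions through parametrized linear problems is a known
technique~\cite{KW,GGR}, though we have not seen it applied to latency. Our reweighting loop
is a discrete form of the continuous greedy method~\cite{CCPV}, and a single sweep of it is
essentially the greedy step of Chekuri and Kumar~\cite{CK}. The recurrence it leads to, and
hence the constant $8.4965$, are those of~\cite{PS}.

\section{Preliminaries}\label{prelim}
As in~\cite{PS}, costs are integers and every client is at distance at least $1$ from every
depot. Let $N$ be the number of clients, $c_{\max}$ the largest edge cost, and $\OPT$ the
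optimal total latency. Let $\Pc^i_t$ be the set of paths from $r_i$ of length at most $t$,
including the trivial path.

\paragraph{Lower bounds.}
Let $\mathsf{BNS}(k,p)$ be the least $t$ for which some paths $P_i\in\Pc^i_t$,
$i=1,\ldots,k$, together cover $p$ nodes. Then $\bnslb:=\sum_{p=1}^n\mathsf{BNS}(k,p)$.
The value $\OPT_\Pc$ is the minimum of $\sum_{v,t,i}tx^i_{v,t}$ over $x,z\geq0$ satisfying
\[
\sum_{t,i}x^i_{v,t}\geq1\quad\forall v,\qquad
\sum_{P\in\Pc^i_t}z^i_{P,t}\leq1\quad\forall t,i,\qquad
\sum_{P\in\Pc^i_t:\,v\in P}z^i_{P,t}\geq\sum_{t'\leq t}x^i_{v,t'}\quad\forall v,t,i.
\]
Here $v$ ranges over clients, and $t$ over the integers from $1$ to a horizon $\mathsf{T}$.

We use these bounds through two functions of a real $t\geq0$. Let $g(t)$ be the least number
of clients missed by $k$ paths $P_i\in\Pc^i_t$. Its fractional analogue is
\[
\hg(t):=\min\ \sum_v\Bigl(1-\sum_i\Pr[v\in P_i]\Bigr)^+,
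\]
where the minimum is over {\em random} paths $P_i\in\Pc^i_t$. Both functions are
nonincreasing, equal $N$ for $t<1$, and vanish for $t\geq nc_{\max}$. Also $\hg\leq g$.
Our algorithms never evaluate them.

\begin{lemma}\label{lb}
We have $\int_0^\infty\hg\leq\int_0^\infty g=\bnslb\leq\OPT$ and
$\int_0^\infty\hg\leq\OPT_\Pc$.
\end{lemma}

\begin{proof}
Exactly $g(t)$ of the numbers $\mathsf{BNS}(k,p)$ exceed $t$, and in any solution at least
$g(t)$ latencies exceed $t$. Integrating over $t$ gives the first claim.

Let $(x,z)$ be feasible for the LP, and let $t\geq1$. Draw $P_i$ according to
$z^i_{\cdot,\tau}$, where $\tau=\min\{\lfloor t\rfloor,\mathsf{T}\}$, giving any leftover
probability to the trivial path. The first and third constraints yield
$\hg(t)\leq\sum_{v,i}\sum_{t'>t}x^i_{v,t'}$. This also holds for $t<1$, and the right-hand
side integrates to the objective value.
\end{proof}

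\paragraph{Rounds.}
A {\em round of length $\ell$} consists of $k$ closed walks, the $i$-th through $r_i$, each
of length at most $\ell$.

\begin{lemma}\label{concat}
Suppose that rounds of lengths $\ell_0,\ell_1,\ldots$ together visit all clients. Let $u_j$
be the number of clients missed by rounds $0,\ldots,j$, and let $u_{-1}=N$. Then we can
efficiently find a solution of cost at most $\frac12\sum_j\ell_j(u_{j-1}+u_j)$.
\end{lemma}

\begin{proof}
Assign each client to one walk of the first round that visits it. The two directions of a
walk in round $j$ reach a given client at times that sum to at most $\ell_j$. So one of the
directions reaches the assigned clients by time $\ell_j/2$ on average, and we use that
direction. Each vehicle performs its walks in order, with shortcuts. Round $j$ contributes
at most $\frac{\ell_j}{2}(u_{j-1}-u_j)$ to the latencies of the clients assigned to it, and
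at most $\ell_ju_j$ to those of the later clients.
\end{proof}

Both algorithms have the following outer loop. They differ in the procedure that builds a
round.

\bigskip{\small\hrule
\begin{algorithm}\label{outer}
Parameters: a rational $q=1+\e\in(1,2]$, and $\gm=q^h$ for an integer $h\geq1$.
\end{algorithm}
\begin{steps}{A}
\item For each offset $s\in\{0,\ldots,h-1\}$, set $t_j=q^s\gm^j$ for $j\in\Z$, and do the
following. For $j=0,1,\ldots$, while the set $U$ of unvisited clients is nonempty, build
round $j$ from the budget $t_j$ and the set $U$. Combine the rounds using
Lemma~\ref{concat}.
\item Return the cheapest of the $h$ solutions.
\end{steps}
\hrule}\bigskip

To avoid boundary terms, we let $j$ range over all of $\Z$ in the analysis. For $j<0$ we put
$\ell_j=0$ and $u_j=N$; here $t_j<1$, so $g(t_j)=\hg(t_j)=N$ as well. After the last round
we put $\ell_j=u_j=0$. Once the loop is known to stop, $\sum_jt_ju_j$ is finite, and
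\begin{equation}\label{shift}
\sum_jt_ju_{j-1}=\sum_jt_{j+1}u_j=\gm\sum_jt_ju_j.
\end{equation}

\begin{lemma}\label{offset}
For $f\in\{g,\hg\}$, some offset satisfies
$\sum_{j\in\Z}t_jf(t_j)\leq\frac{q}{\ln\gm}\int_0^\infty f$.
\end{lemma}

\begin{proof}
As $s$ and $j$ vary, $t_j$ equals each integer power of $q$ once. Since $f$ is
nonincreasing, $tf(t)\leq\frac q\e\int_{t/q}^tf$. So the $h$ sums add up to at most
$\frac q\e\int_0^\infty f$. Finally, $h\e\geq h\ln q=\ln\gm$.
\end{proof}

\section{Prize-collecting trees and paths}\label{trees}
The result of this section is needed only for a single depot. It is due to Post and
Swamy~\cite{PS}. The proof is that of Dezfuli et al.~\cite{DFPS}, except that we move a
penalty where they contract a cycle.

Consider a complete digraph on $V$ with root $r$, arbitrary arc costs $c_{xy}\geq0$, and
penalties $\pi_v\geq0$ for $v\neq r$. Walks start at $r$, and arborescences are directed
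away from $r$ and need not span $V$. If $H$ is an arborescence or a collection of walks, let
$\val(H)$ be the cost of its arcs, counted with multiplicity, plus the penalties of the
nodes it misses.

\begin{theorem}[\cite{PS,DFPS}]\label{pc}
In polynomial time, one can find an arborescence $Q$ such that
$\val(Q)\leq\val(\mathcal C)$ for every collection $\mathcal C$ of walks.
\end{theorem}

\begin{proof}
We use induction on $|V|$, the case $V=\{r\}$ being trivial. For each $v\neq r$, subtract
$\min\{\pi_v,\min_{x\neq v}c_{xv}\}$ from $\pi_v$ and from the cost of every arc entering
$v$. An arborescence pays this amount exactly once, through the penalty or through its one
arc into $v$. A collection of walks pays it at least once. So it suffices to treat the new
instance, in which every $v\neq r$ has zero penalty or an entering arc of zero cost.

Suppose that no penalty is zero, and choose a zero-cost arc into each $v\neq r$. If these
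arcs form a spanning arborescence, it has value $0$ and we return it. Otherwise they contain
a cycle $Z$. Move the entire penalty of one node of $Z$ to another node of $Z$. It again
suffices to treat the new instance. Indeed, an arborescence or a collection of walks that
meets $Z$ can be extended at no cost to cover $Z$, and the move does not affect the value of
anything that covers all of $Z$ or none of it.

We may therefore assume that $\pi_v=0$ for some $v\neq r$. Delete $v$, and set
$c'_{xy}=\min\{c_{xy},\,c_{xv}+c_{vy}\}$. Skipping $v$ turns any collection of walks into
one for this smaller instance, without increasing its value. Take the arborescence that
induction gives for the smaller instance, and reroute through $v$ each of its arcs with
$c'_{xy}<c_{xy}$. Every node of the resulting digraph is reachable from $r$. So this digraph
has a spanning arborescence $Q$, and $\val(Q)$ is at most the value of the arborescence we
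started from.

Each level of the recursion takes $O(|V|^2)$ additions, subtractions and comparisons.
Neither the arc costs nor the total penalty ever increase.
\end{proof}

For an undirected graph, we apply the theorem with both orientations of every edge and
regard $Q$ as a tree containing $r$.

\section{\boldmath A greedy $8.497$-approximation algorithm for multi-depot \kmlp}
\label{multi}

\begin{theorem}\label{multithm}
There is a deterministic polynomial-time algorithm for multi-depot \kmlp whose solution
costs at most $8.4965\cdot\min\{\OPT_\Pc,\bnslb\}$.
\end{theorem}

We use the following bicriteria algorithm for orienteering, which also underlies Lemma 4.1
of~\cite{PS}. It is the only result in this paper that we quote without proof.

\begin{theorem}[Chaudhuri et al.~\cite{CGRT}]\label{cgrt}
For every fixed $\e>0$, there is a polynomial-time algorithm that, given a metric, a root
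$r$ and a bound $t$, finds a tree containing $r$ that costs at most $(1+\e)t$ and spans at
least as many nodes as any path from $r$ of length at most $t$.
\end{theorem}

Given client weights $w$, we write $w(H)$ for the weight of the clients in $H$.

\begin{corollary}\label{weighted}
Fix $\e>0$. Given $i$, $t$, $\delta>0$ and client weights $w_v\in[0,1]$, we can find in time
$\poly(\text{input size},\frac1\delta)$ a tree $Q$ containing $r_i$ with $c(Q)\leq(1+\e)t$
and $w(Q)\geq w(P)-\delta$ for all $P\in\Pc^i_t$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{cgrt} to the metric consisting of $r_i$ and $\lfloor nw_v/\delta\rfloor$
co-located copies of each client $v$. A path $P$ gives a path of no greater length through
at least $nw(P)/\delta-n$ copies. A tree through $p$ copies gives a tree of no greater cost
and of weight at least $p\delta/n$.
\end{proof}

Let $\e=1/M$, where $M$ is a large integer constant, and let $\gm$ be the smallest power of
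$q=1+\e$ that is at least $1.616$. We run Algorithm~\ref{outer} with the following rounds.

\bigskip{\small\hrule
\begin{algorithm}\label{multialg}
Given: a budget $t$ and a set $U$ of $u\geq1$ unvisited clients.
\end{algorithm}
\begin{steps}{M}
\item Set $w_v=1$ for $v\in U$, and $w_v=0$ for the other clients.
\item Perform $M$ sweeps. In sweep $m$, for $i=1,\ldots,k$ in turn, obtain a tree $Q_{i,m}$
from Corollary~\ref{weighted} with $\delta=\e/k$, and multiply the weight of every client in
$Q_{i,m}$ by $1-\e$.
\item For each $i$, select one of $Q_{i,1},\ldots,Q_{i,M}$, so that the number $u'$ of
clients of $U$ missed by the selected trees is at most the final total weight
(Lemma~\ref{select}). Double these trees to get a round of length $2qt$.
\end{steps}
\hrule}

\paragraph{Analysis.}
We first justify step M3, and then bound the final total weight.

\begin{lemma}\label{select}
The selection in step M3 exists and can be found efficiently.
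\end{lemma}

\begin{proof}
Let the vehicles select independently and uniformly at random. If $v\in U$ lies in $n_i$ of
the $M$ trees of vehicle $i$, then it is missed with probability
$\prod_i(1-\e n_i)\leq(1-\e)^{\sum_in_i}$. The right-hand side is the final weight of $v$.
The same product formula gives the conditional expectations of $u'$, so we can fix the
selections one at a time without increasing the expectation.
\end{proof}

\begin{lemma}\label{cover}
We have $u'\leq\theta u+(1-e^{-1})\,\hg(t)$, where $\theta:=e^{-1}+\e$.
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_k$ be random paths attaining $\hg(t)$, and let $y_v=\sum_i\Pr[v\in P_i]$.
Let $W_m$ be the total weight after sweep $m$, so $W_0=u$. Fix $m$, and let $w$ denote the
weights at the {\em end} of sweep $m$. Weights only decrease, so $Q_{i,m}$ had weight at
least $\E[w(P_i)]-\e/k$ when it was found. An $\e$-fraction of that weight was then removed.
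Since $w_v\in[0,1]$, we have $w_vy_v\geq w_v-(1-y_v)^+$. Hence
\[
W_{m-1}-W_m\ \geq\ \e\Bigl(\sum_vw_vy_v-\e\Bigr)\ \geq\ \e(W_m-b),
\qquad\text{where } b:=\hg(t)+\e.
\]
That is, $W_m-b\leq(W_{m-1}-b)/q$. So $u'\leq W_M\leq q^{-M}u+(1-q^{-M})b$. The lemma
follows from $e^{-1}\leq q^{-M}\leq(1+\e)e^{-1}$ and $u\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multithm}]
Take $M$ large enough that $\theta\gm<1$. Once $t_j\geq nc_{\max}$, Lemma~\ref{cover} gives
$u_j\leq\theta u_{j-1}$. So the loop stops after $O(\log(nc_{\max}))$ rounds.

The inequality $u_j\leq\theta u_{j-1}+(1-e^{-1})\hg(t_j)$ also holds for $j<0$ and after the
last round. Multiply it by $t_j$ and sum over $j\in\Z$. Writing $S=\sum_jt_ju_j$ and using
\eqref{shift}, we get
\[
(1-\theta\gm)S\leq(1-e^{-1})\sum_jt_j\hg(t_j).
\]
By Lemma~\ref{concat}, the cost is at most $q\sum_jt_j(u_{j-1}+u_j)=q(1+\gm)S$. For the
offset of Lemma~\ref{offset}, it is therefore at most
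\[
\frac{q^2(1+\gm)(1-e^{-1})}{(1-\theta\gm)\ln\gm}\int_0^\infty\hg .
\]
As $M\to\infty$, the coefficient tends to
$\frac{2.616\,(1-e^{-1})}{(1-1.616/e)\ln1.616}<8.496498$. So it is at most $8.4965$ for a
suitable absolute constant $M$, and Lemma~\ref{lb} completes the proof.
\end{proof}

\section{\boldmath A greedy $7.183$-approximation algorithm for single-depot \kmlp}
\label{single}

\begin{theorem}\label{singlethm}
For any rational $\e\in(0,1]$, we can deterministically compute, in time
$\poly(\text{input size},\frac1\e)$, a solution to single-depot \kmlp of cost at most
$(1+\e)^2\bigl(2-\frac1k\bigr)\mu^*\cdot\bnslb$. For $\e=\frac1{4k}$, this is at most
$2\mu^*\cdot\bnslb\leq7.183\cdot\OPT$.
\end{theorem}

Each round is obtained from one tree by the tour splitting of Frederickson, Hecht and
Kim~\cite{FHK}, which accounts for the saving of $\frac1k$.

\begin{lemma}\label{split}
Let $Q$ be a tree containing $r$ whose nodes are within distance $t$ of $r$. We can
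efficiently find a round of length $\ell(Q):=\frac2kc(Q)+\bigl(2-\frac2k\bigr)t$ that visits
all nodes of $Q$.
\end{lemma}

\begin{proof}
Double $Q$ to get a closed walk from $r$, and write its length as $2c(Q)=2t+k\sigma$. Then
$\ell(Q)=2t+\sigma$. If $k=1$ or $\sigma\leq0$, one vehicle can do the whole walk.
Otherwise, cut the walk at positions $t+\sigma,t+2\sigma,\ldots,t+(k-1)\sigma$. Discard
partial edges, and join the ends of each nonempty piece to $r$ at a cost of at most $t$ per
end. The first and last pieces have length at most $t+\sigma$ and already have one end at
$r$. The others have length at most $\sigma$.
\end{proof}

Let $\beta=4-\frac2k$, so that $\ell(Q)=\beta t$ when $c(Q)=kt$. Let $\gm$ be the smallest
power of $q=1+\e$ that is at least $\mu^*$.\footnote{To avoid comparing with $\mu^*$, one
can try every power of $q$ in $(1,8]$ and keep the best solution.} We run
Algorithm~\ref{outer} with the following rounds. The term $\beta\gm t$ in step S2 is the
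quantity $B$ of the introduction.

\bigskip{\small\hrule
\begin{algorithm}\label{singlealg}
Given: a budget $t$ and a set $U$ of $u\geq1$ unvisited clients.
\end{algorithm}
\begin{steps}{S}
\item For $m=0,\ldots,u$, apply Theorem~\ref{pc} to the nodes within distance $t$ of $r$,
with edge costs $\frac2kc_e$, penalty $\ld_m:=\frac{\beta(1+\gm)t}{u+m}$ on the clients in
$U$, and penalty $0$ elsewhere. Call the tree $Q_m$.
\item Choose the tree $Q$ among $Q_0,\ldots,Q_u$ that minimizes
$\bigl(\ell(Q)+\beta\gm t\bigr)\bigl(u+|U\setminus V(Q)|\bigr)$. Return the round that
Lemma~\ref{split} gives for $Q$.
\end{steps}
\hrule}

\paragraph{Analysis.}
The next lemma bounds the cost of a round by a term that telescopes plus a term that is
charged to the lower bound.

\begin{lemma}\label{product}
Let $\ell=\ell(Q)$ and $u'=|U\setminus V(Q)|$ for the tree $Q$ chosen in step S2. Then
\[
\ell\,(u+u')\ \leq\ \beta\,(tu-\gm tu')+\beta(1+\gm)\,t\,g(t).
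\]
\end{lemma}

\begin{proof}
Take $k$ paths attaining $g(t)$, and let $m\leq g(t)$ be the number of clients of $U$ that
they miss. Write $\ld=\ld_m$ and $u''=|U\setminus V(Q_m)|$. The paths stay within distance
$t$ of $r$ and have total length at most $kt$. So Theorem~\ref{pc} gives
\[
\tfrac2kc(Q_m)+\ld u''\leq2t+\ld m,
\]
after we add $\ld$ to both sides for each client of $U$ at distance more than $t$.
Equivalently, $\ell(Q_m)+\ld u''\leq\beta t+\ld m$.

Put $X=\ell(Q_m)+\beta\gm t$ and $Y=u+u''$. By the choice of $\ld$,
\[
X+\ld Y\ \leq\ \beta(1+\gm)t+\ld(u+m)\ =\ 2\ld(u+m).
\]
The AM--GM inequality now gives $XY\leq\ld(u+m)^2=\beta(1+\gm)t(u+m)$. Step S2 picks a
product no larger than $XY$, so
\[
(\ell+\beta\gm t)(u+u')\ \leq\ \beta(1+\gm)\,t\,\bigl(u+g(t)\bigr).
\]
Subtracting $\beta\gm t(u+u')$ from both sides proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{singlethm}]
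Since $t_{j+1}=\gm t_j$, Lemma~\ref{product} states that
\[
\ell_j(u_{j-1}+u_j)\ \leq\ \beta\,(t_ju_{j-1}-t_{j+1}u_j)+\beta(1+\gm)\,t_jg(t_j).
\]
Once $t_j\geq nc_{\max}$, this forces $u_j\leq u_{j-1}/\gm$. So the loop stops after
$O(\log(nc_{\max}))$ rounds. There are $O(1/\e)$ offsets, so the running time is as claimed.

The inequality also holds for $j<0$, where it reads $0\leq2\beta t_jN$, and after the last
round. Sum it over $j\in\Z$. The first term on the right sums to zero by \eqref{shift}. By
Lemmas~\ref{concat}, \ref{offset} and~\ref{lb}, the best offset therefore has cost at most
\[
\frac\beta2(1+\gm)\sum_jt_jg(t_j)\ \leq\
\Bigl(2-\frac1k\Bigr)\frac{q(1+\gm)}{\ln\gm}\cdot\bnslb .
\]
Since $\mu^*\leq\gm\leq q\mu^*$, we have
$\frac{1+\gm}{\ln\gm}\leq\frac{q(1+\mu^*)}{\ln\mu^*}=q\mu^*$, which gives the stated bound.
For $\e=\frac1{4k}$, we have $q^2\bigl(2-\frac1k\bigr)\leq e^{1/(2k)}\cdot2e^{-1/(2k)}=2$.
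\end{proof}

\end{document}
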